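\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Qt}{\widetilde{Q}}

\title{Efficient Relative-risk Regression for Infectious Disease Data\\ with Unobserved Infectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the relative-risk model for contact intervals, the hazard of infectious contact from $i$ to $j$ is $r(\beta_0^\T X_{ij})\lambda_0(u)$, where $u$ is the time since $i$ became infectious. We construct an estimator of $\beta_0$ and the cumulative baseline hazard that is asymptotically normal and semiparametrically efficient when who-infects-whom is not observed, and we give consistent standard errors. The baseline hazard need only be integrable, and the data need not contain independent replicates. The regularity conditions are verified for households and for one rapidly growing epidemic on an arbitrary network of bounded degree. We also show that the conditions used when infectors are observed do not ensure identifiability when they are hidden. Finally, the variance formulas proposed for the EM algorithm can fall below the information bound, by an arbitrarily large factor in the case of $\beta_0$.
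\end{abstract}

\section{Introduction}

Studies of person-to-person transmission often reveal when people were infected but rarely reveal by whom. \citet{K11} analyzed such data through contact intervals, the waiting times from the onset of infectiousness in one person to infectious contact with another. \citet{K13} estimated their distribution nonparametrically, and \citet{K12} added covariates through a relative-risk model of the type of \citet{Cox}. When the infectors are unknown, the last two papers use an EM algorithm with a smoothing step.

The large-sample theory of these methods is incomplete. For observed infectors, \citet[Appendix A]{K12} outlines conditions for asymptotic normality adapted from \citet{AG} and \citet{PS}. For unobserved infectors, that paper asserts consistency and asymptotic normality and gives variance formulas, but it does not prove a limit theorem. Later work on pairwise regression has been parametric \citep{Sharker,Lee}. The closest semiparametric theory that we know is that of \citet{DR}, who prove convolution and Bernstein--von Mises theorems for linear Hawkes processes. These also have an intensity that is a sum of shifted copies of unknown functions. Their process is stationary, and their explicit conditions for attaining the bound involve H\"older smoothness of those functions.

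This paper gives an efficient estimator for the model with unobserved infectors. It assumes neither stationarity nor smoothness, and the baseline hazard may be unbounded or may vanish. The starting point is that the infector is known for anyone infected while exposed to his or her first infectious contact alone. A Cox regression on these first exposures gives a pilot estimate, which we correct using estimating functions built from all of the data. Errors in the estimated infector probabilities then cost precision but cause no first-order bias.

Several of the tools are borrowed. Augmenting an estimator based on fully observed cases follows \citet{RRZ}, and reaching an efficiency bound with a growing set of estimating functions follows \citet{Chamberlain} and \citet{Newey}. We use martingales in calendar time together with bounded variation in age, as \citet{SS} and \citet{BGY} do for trials with staggered entry. Martingales in age are not directly available, because a pair can be censored at one age by a competing contact made at a greater age.

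The remainder of this section fixes the model and recalls the EM variance formulas. Section~\ref{sec:methods} defines the estimator and states its properties, Section~\ref{sec:net} applies them to households and networks, and Section~\ref{sec:disc} describes what remains open. The proofs are in the appendices.

\subsection{Epidemic model}

We use the S(E)IR model of \citet{K12}. Person $i$ is infected at time $t_i$, has a latent period $\varepsilon_i$, and then has an infectious period $\iota_i$. These are observed, and imported infections are recognized as such. The ordered pair $p=ij$ has onset time $o_p=t_i+\varepsilon_i$ and \emph{age} $\tau_p=t-o_p$ at calendar time $t$. We choose the unit of time so that the ages under study are $(0,1]$. The hazard of infectious contact at age $u$ is
\[
r_p(\beta_0,u)\lambda_0(u),\qquad r_p(\beta,u)=r\big(\beta^\T X_p(u)\big),\qquad \beta\in\mathbb{R}^b .
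\]
Let $\Lambda_0(u)=\int_0^u\lambda_0$ and $Z_p(\beta,u)=\partial_\beta\ln r_p(\beta,u)$. We also write $\Lambda_0$ for the corresponding measure. An omitted $\beta$ means $\beta_0$, and integrals over age run over $(0,1]$.

\subsection{Censoring and exposure}

Let $Y_p(u)$ indicate that $p$ is at risk of an observed transmission at age $u$. It is the indicator of a possibly empty interval $(u_p,u_p']\subset(0,1]$, so delayed entry is allowed. Follow-up of a susceptible ends if he or she is exposed to an infector at an age greater than $1$. At-risk indicators, and the ages and covariates of pairs at risk, are predictable in calendar time. Let $n_m$ be the number of pairs ever at risk, where $m\to\infty$ measures the size of the study.

The pairs are partitioned into \emph{groups}, and we observe the group responsible for each infection. When who-infects-whom is not observed, a group consists of all pairs with the same susceptible. When it is observed, each pair is a group. The counting process $N_a$ of group $a$ jumps at most once, and a jump is called a \emph{case}. No two groups jump together, and $N_a$ has intensity
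\begin{equation}\label{eq:h}
h_a(t)=\sum_{p\in a}Y_p(\tau_p)\,r_p(\beta_0,\tau_p)\,\lambda_0(\tau_p).
\end{equation}

The \emph{profile} $\xi_a(t)$ lists the ages and covariates of the pairs of $a$ at risk at time $t$. It also records the number $d$ of pairs of $a$ that have been at risk at or before $t$. Given a profile, the probability $w_p$ that a case is due to $p$ is proportional to the term for $p$ in \eqref{eq:h}. Let $\chi=\one\{d=1\}$ indicate a \emph{first exposure}. When $\chi=1$, we write $\tau$ and $Z$ for the values in the single pair at risk.

For a function $F$ of the profile, define
\[
\Qh F=\frac1m\sum_a\int F(\xi_a(t))\dif N_a(t),\qquad
\Qt F=\frac1m\sum_a\int F(\xi_a(t))h_a(t)\dif t .
\]
Thus $\Qh F$ is a normalized sum over cases and $\Qt F$ is its compensator. Put $QF=\E\Qh F=\E\Qt F$, $\|F\|^2=QF^2$, and
\[
M(F)=\sqrt m\,(\Qh F-\Qt F).
\]
For nonrandom bounded $F$, this is the terminal value of a martingale with predictable variation $\Qt F^2$, so $\E M(F)^2=\|F\|^2$. The measure $Q$ may depend on $m$.

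If $F$ depends on a profile and on one pair in it, define the risk-set average and its mean by
\[
S_F(\beta,u)=\frac1m\sum_a\sum_{p\in a}Y_p(u)\,r_p(\beta,u)\,F\big(p,\xi_a(o_p+u)\big),\qquad s_F(u)=\E S_F(\beta_0,u).
\]
Changing variables from calendar time to age gives, for any bounded $g$,
\begin{equation}\label{eq:change}
\Qt\Big[\sum_p w_pF(p,\cdot)\,g(\tau_p)\Big]=\int S_F\,g\dif\Lambda_0 .
\end{equation}

\subsection{Variance formulas for the EM algorithm}

The algorithm of \citet{K12} alternates between estimating the $w_p$ and fitting a weighted relative-risk regression. We describe its variance formulas by their population versions, obtained by inserting the true parameters and replacing averages by expectations.

Let $e_1=s_Z/s_1$. The information for $\beta$ is obtained by applying the formula of \citet{Louis} to the partial likelihood. In the population version, the expected complete-data information $Q\sum_pw_p\{Z_p-e_1(\tau_p)\}^{\otimes2}$ cancels against part of the conditional variance of the score, leaving
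\begin{equation}\label{eq:louis}
\mathcal L=Q\Big[\Big(\sum_pw_p\{Z_p-e_1(\tau_p)\}\Big)^{\otimes2}\Big].
\end{equation}
Without covariates, the formula of \citet{K12,K13} for $m$ times the variance of the estimate of $\Lambda_0(u)$ has population version
\begin{equation}\label{eq:sigma}
\sigma^2(u)=2Q\sum_pw_pf(\tau_p)^2-Q\Big(\sum_pw_pf(\tau_p)\Big)^2,\qquad f=\one_{(0,u]}/s_1 .
\end{equation}

\section{Methods}\label{sec:methods}

We estimate linear functionals
\[
\theta(\psi)=\psi_1^\T\beta+\int\psi_2\dif\Lambda,\qquad\psi=(\psi_1,\psi_2),
\]
where $\psi_1\in\mathbb{R}^b$ and $\psi_2$ has bounded variation. The choice $\psi=(\psi_1,0)$ gives a contrast of coefficients, and $\psi^u=(0,\one_{(0,u]})$ gives $\Lambda(u)$. The true value is $\theta_0(\psi)$.

\subsection{Who-infects-whom is known from a first exposure}

Let $\bar\beta$ maximize the first-exposure log partial likelihood
\[
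pl(\beta)=\Qh\big[\chi\ln\{r_p(\beta,\tau)/S_\chi(\beta,\tau)\}\big]
\]
over a compact convex set $\mathcal B$. The corresponding Breslow estimate is
\[
\bar\Lambda(u)=\Qh\big[\chi\one\{\tau\le u\}/S_\chi(\bar\beta,\tau)\big].
\]
These define the \emph{pilot} $\bar\theta$. A bar on $r_p$, $Z$ or $S$ denotes evaluation at $\bar\beta$. Put $\bar E=\bar S_{\chi\bar Z}/\bar S_\chi$ and $\bar\Sigma=\Qh[\chi\{\bar Z-\bar E(\tau)\}^{\otimes2}]$. The estimated influence function of $\bar\theta(\psi)$ is
\begin{equation}\label{eq:phi}
\bar\phi_\psi=\chi\bigg[\frac{\psi_2(\tau)}{\bar S_\chi(\tau)}+\{\bar Z-\bar E(\tau)\}^\T\bar\Sigma^{-1}\Big(\psi_1-\int\bar E\psi_2\dif\bar\Lambda\Big)\bigg].
\end{equation}

\subsection{Who-infects-whom is not observed}

Choose an integer $K\ge2$ and let $B_k=((k-1)/K,k/K]$. The estimator is calculated in four steps.
\begin{enumerate}
\item \emph{Infector probabilities.} Let $\bar\lambda=K\bar\Lambda(B_k)+1/K$ on $B_k$. Within each profile, let $\bar w_p\propto\bar r_p\bar\lambda(\tau_p)$, with $\sum_p\bar w_p=1$. Define the $(b+K)$-vector
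\[
\bar W=\one\{d\le K\}\sum_p\bar w_p\big(\bar Z_p^\T,\one_{B_1}(\tau_p),\dots,\one_{B_K}(\tau_p)\big)^\T .
\]
\item \emph{Residuals.} For each component $\bar W_l$, calculate
\[
R_l=\Qh\bar W_l-\int\bar S_{\bar W_l}\dif\bar\Lambda,\qquad
\bar\psi^{(l)}=\Big(\int\bar S_{\bar Z\bar W_l}\dif\bar\Lambda,\ \bar S_{\bar W_l}\Big),\qquad
\bar U_l=\bar W_l-\bar\phi_{\bar\psi^{(l)}} .
\]
\item \emph{Ridge regression over cases.} Let $\bar\alpha_\psi$ minimize $\Qh[(\bar\phi_\psi-\alpha^\T\bar U)^2+K^{-2}|\alpha|^2]$.
\item \emph{Correction.} Put
\[
\hat\theta(\psi)=\bar\theta(\psi)-\bar\alpha_\psi^\T R,\qquad
\hat V(\psi)=\Qh(\bar\phi_\psi-\bar\alpha_\psi^\T\bar U)^2 .
\]
\end{enumerate}
The residual $R_l$ compares an observed total with its fitted value, and $\bar U_l$ estimates its influence function. The fitted value uses the unsmoothed $\bar\Lambda$, which is why no smoothing bias appears.

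Because $\hat\theta$ is linear in $\psi$, it defines estimates $\hat\beta$ and $\hat\Lambda$. Neither $\hat\theta$ nor the squared standard error $\hat V/m$ depends on the normalizing constant $m$. When who-infects-whom is observed, $\chi=1$ and the score equations give $R=0$. In that case $\hat\theta$ consists of the usual partial likelihood and Breslow estimates.

\subsection{Large-sample estimation of $\beta_0$ and $\Lambda_0$}

Let $H=\mathbb{R}^b\times L^2(\Lambda_0)$. The score operator $\A:H\to L^2(Q)$ and the information operator $\I$ are
\[
\A(\gamma,g)=\sum_pw_p\{\gamma^\T Z_p+g(\tau_p)\},\qquad\I=\A^*\A .
\]
Put $V(\psi)=\langle\psi,\I^{-1}\psi\rangle$. We call a subsequence of $m$ \emph{convergent} if $\I v$ has a limit $\I_\infty v$ along it for every $v\in H$.

For bounded $g$, the local alternative in direction $v=(\gamma,g)$ has parameters $\beta_0+\gamma/\sqrt m$ and $\lambda_0(1+g/\sqrt m)$. An estimator is \emph{regular} if its normalized error has the same limit distribution under all of these alternatives.

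The four regularity conditions are stated in Appendix~\ref{app:cond}. They require an integrable baseline hazard, bounded covariates of bounded variation, nondegenerate first-exposure risk sets, and concentration of averages over cases at some rate $\rho_m\to0$. There is no bound on the number of infectors to which a susceptible is exposed.

\begin{theorem}\label{thm:main}
Assume Conditions A--D, and let $K=K_m$ be nonrandom with $\ln K/\ln(1/\rho_m)\to0$. Then $\I$ and $\I^{-1}$ are bounded uniformly in large $m$, and every subsequence contains a convergent one. Fix $\psi\ne0$ in $H$ with $\psi_2$ of bounded variation.
\begin{enumerate}[(i)]
\item Whether or not $K$ grows, $\sqrt m\{\hat\theta(\psi)-\theta_0(\psi)\}/\hat V(\psi)^{1/2}$ converges in distribution to $N(0,1)$.
\item If $K\to\infty$, then
\[
\sqrt m\{\hat\theta(\psi)-\theta_0(\psi)\}=M(\A\I^{-1}\psi)+o_P(1),\qquad\hat V(\psi)=V(\psi)+o_P(1).
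\]
Along a convergent subsequence, $\sqrt m(\hat\beta-\beta_0,\hat\Lambda-\Lambda_0)$ converges weakly in $\mathbb{R}^b\times\ell^\infty[0,1]$ to a centered Gaussian limit. The limiting covariance of the functionals $\psi$ and $\psi'$ is $\langle\psi,\I_\infty^{-1}\psi'\rangle$.
\item Suppose also that the remaining data are noninformative, so that the likelihood for $(\beta,\lambda)$ is that of the intensities \eqref{eq:h}. If $K\to\infty$, then $\hat\theta(\psi)$ is regular along a convergent subsequence. The limit distribution of any regular estimator is the convolution of $N(0,\lim V(\psi))$ with another distribution. Hence $\hat\theta(\psi)$ is efficient.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the EM variance formulas}

Let $V_\beta$ be the matrix with $\psi_1^\T V_\beta\psi_1=V((\psi_1,0))$. It is the information bound for $\beta_0$.

\begin{theorem}\label{thm:var}
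Suppose who-infects-whom is not observed.
\begin{enumerate}[(i)]
\item Under Conditions A--D, $V_\beta-\mathcal L^{-1}$ is positive semidefinite. Among household designs with one covariate that satisfy these conditions, the limit of $V_\beta/\mathcal L^{-1}$ is unbounded.
\item Assume Conditions A--D with no covariates, and let $\Lambda_0(u)>0$. With $f$ as in \eqref{eq:sigma},
\[
V(\psi^u)-\sigma^2(u)\ge\frac{\delta^2}{\|\A f\|^2},\qquad
\delta=Q\Big[\sum_pw_pf(\tau_p)^2-\Big(\sum_pw_pf(\tau_p)\Big)^2\Big].
\]
\item There is a household design satisfying the regularity conditions of \citet[Appendix A]{K12} in which $\beta_0$ is not identifiable.
\end{enumerate}
\end{theorem}

The quantity $\delta$ is the conditional variance of $f$ over the possible infectors of a case, averaged over cases. If it stays away from zero, no regular estimator has asymptotic variance \eqref{eq:sigma}, however the smoothing is done. This agrees in direction with the simulations of \citet[Table 2]{K12}, where nominal 95\% intervals for $\Lambda_0$ with unobserved infectors had coverage between $.79$ and $.93$. Part (iii) shows that some condition beyond those for observed infectors is unavoidable.

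\section{Households and networks}\label{sec:net}

We now derive the regularity conditions from the transmission model. Let $r=\exp$, and let the contact network be undirected with degrees at most a constant $\Delta\ge2$. The covariates $X_{ij}=(X_i^{\rm inf},X_j^{\rm sus},X_{ij}^{\rm pair})$ are bounded and constant in time. Infectious periods are at most a constant $\iota_{\max}$ and are at least $1$ with positive probability. Assume that $\Lambda_0(1)>0$, that $\Lambda_0(\iota_{\max})<\infty$, and that $\beta_0$ is interior to $\mathcal B$.

The latent periods, the infectious periods and the three kinds of covariate are mutually independent, each kind with a fixed distribution. The covariance matrix of $X_{ij}$ is nonsingular. Given these variables, the contact intervals are independent.

\begin{theorem}\label{thm:net}
Conditions A--D hold in each of the following designs, whether or not who-infects-whom is observed.
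\begin{enumerate}[(i)]
\item There are $m$ independent, fully connected households with sizes between $2$ and $\Delta+1$. Each has one imported infection at time $0$ and is followed until its outbreak ends. Here $\rho_m=O(m^{-1/2})$.
\item The network is arbitrary. A nonempty set $\mathcal S$ has been infected by time $0$. The infection times, latent periods and infectious periods of its members are fixed arbitrarily, as are the $X_{ij}$ with $i\in\mathcal S$. The epidemic is followed from time $0$ to time $T_m$, and $m$ is the expected number of people infected by $T_m$. Assume that $|\mathcal S|=o(m)$ and $T_m=o(\ln m)$. Here $\rho_m=O(m^{-2/5})$.
\end{enumerate}
\end{theorem}

In both designs, Theorem~\ref{thm:main} applies with $K=\lceil\ln m\rceil$. We may also replace $m$ here by the observed number of cases. With probability tending to one, $K$ then takes one of boundedly many nonrandom values, and Theorem~\ref{thm:main}(ii) holds for each of them.

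Design (ii) covers an epidemic started by one person if we condition on its history at a stopping time, such as the time of the $k$th infection. Its expected size must then grow by a diverging factor within time $o(\ln m)$, as it does during a phase of exponential growth. The network may be highly clustered and need not have a limit.

\section{Discussion}\label{sec:disc}

When first exposures make up a positive fraction of the risk sets, hiding the infectors does not reduce the $\sqrt m$ rate for either $\beta_0$ or $\Lambda_0$. The information bound can then be attained for every integrable baseline hazard. This includes the Weibull hazards simulated by \citet{K12}, one of which is unbounded at zero and the other of which vanishes there.

Several questions remain. The first-exposure condition is sufficient, and we have not shown that bounded invertibility of $\I$ alone would be enough. Theorem~\ref{thm:net} does not cover slow epidemics, such as one spreading from a single person on a lattice. In such cases the pilot is still $\sqrt m$-consistent whenever Conditions A--C hold (Lemma~\ref{lem:pilot}). We have not derived the limit distribution of the EM estimate itself, and we do not treat unrecognized external infection, which \citet{Sharker} model parametrically. Finally, the results are asymptotic, and the choice of $K$ in small samples has not been studied.

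\begin{thebibliography}{99}\small
\bibitem[Andersen et~al.(1993)]{ABGK} Andersen, P.~K., Borgan, \O., Gill, R.~D. and Keiding, N. (1993). \emph{Statistical Models Based on Counting Processes}. Springer.
\bibitem[Andersen and Gill(1982)]{AG} Andersen, P.~K. and Gill, R.~D. (1982). Cox's regression model for counting processes: a large sample study. \emph{Ann. Statist.} 10, 1100--1120.
\bibitem[Bilias et~al.(1997)]{BGY} Bilias, Y., Gu, M. and Ying, Z. (1997). Towards a general asymptotic theory for Cox model with staggered entry. \emph{Ann. Statist.} 25, 662--682.
\bibitem[Chamberlain(1987)]{Chamberlain} Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34, 305--334.
\bibitem[Cox(1972)]{Cox} Cox, D.~R. (1972). Regression models and life-tables. \emph{J. R. Stat. Soc. B} 34, 187--220.
\bibitem[Duverger and Rousseau(2026)]{DR} Duverger, M. and Rousseau, J. (2026). The Bernstein--von Mises theorem and efficiency for semiparametric inference in multivariate Hawkes processes. arXiv:2603.23655.
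\bibitem[Kenah(2011)]{K11} Kenah, E. (2011). Contact intervals, survival analysis of epidemic data, and estimation of $R_0$. \emph{Biostatistics} 12, 548--566.
\bibitem[Kenah(2012)]{K12} Kenah, E. (2012). Semiparametric relative-risk regression for infectious disease data. arXiv:1210.4630. Published in revised form in \emph{J. Amer. Statist. Assoc.} 110 (2015), 313--325. Our references are to the 2012 version.
\bibitem[Kenah(2013)]{K13} Kenah, E. (2013). Non-parametric survival analysis of infectious disease data. \emph{J. R. Stat. Soc. B} 75, 277--303.
\bibitem[Lee et~al.(2026)]{Lee} Lee, J., Schnell, P.~M., Rempala, G.~A. and Kenah, E. (2026). Variable selection for infectious disease transmission via penalized pairwise accelerated failure time models. arXiv:2610.00176.
\bibitem[Louis(1982)]{Louis} Louis, T.~A. (1982). Finding the observed information matrix when using the EM algorithm. \emph{J. R. Stat. Soc. B} 44, 226--233.
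\bibitem[Newey(1988)]{Newey} Newey, W.~K. (1988). Adaptive estimation of regression models via moment restrictions. \emph{J. Econometrics} 38, 301--339.
\bibitem[Prentice and Self(1983)]{PS} Prentice, R.~L. and Self, S.~G. (1983). Asymptotic distribution theory for Cox-type regression models with general relative risk form. \emph{Ann. Statist.} 11, 804--813.
\bibitem[Robins et~al.(1994)]{RRZ} Robins, J.~M., Rotnitzky, A. and Zhao, L.~P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{J. Amer. Statist. Assoc.} 89, 846--866.
\bibitem[Sellke and Siegmund(1983)]{SS} Sellke, T. and Siegmund, D. (1983). Sequential analysis of the proportional hazards model. \emph{Biometrika} 70, 315--326.
\bibitem[Sharker et~al.(2024)]{Sharker} Sharker, Y., Diallo, Z., KhudaBukhsh, W.~R. and Kenah, E. (2024). Pairwise accelerated failure time regression models for infectious disease transmission in close-contact groups with external sources of infection. \emph{Stat. Med.} 43. arXiv:1901.04916.
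\bibitem[van~de Geer(1995)]{vdG} van de Geer, S. (1995). Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23, 1779--1801.
\bibitem[van~der Vaart and Wellner(1996)]{VW} van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\end{thebibliography}

\appendix
\section{Consistency and asymptotic normality}

\subsection{Regularity conditions}\label{app:cond}

The parameters $\beta_0$ and $\lambda_0$ do not depend on $m$. The letters $c$ and $C$ denote positive constants that do not depend on $m$ or $K$ and may change from line to line. For a function of age, $\|f\|_V$ is its supremum norm plus its pointwise total variation, and $\|f\|_1=\int|f|\dif\Lambda_0$. For $p\in a$, let $Y_p^*(u)=Y_p(u)\chi(\xi_a(o_p+u))$. This is the indicator of an interval because $d$ is nondecreasing in time.

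\begin{enumerate}[A.]
\item (Finite interval) $0<\Lambda_0(1)<\infty$ and $\E n_m\le Cm$.
\item (Covariates) $\|Y_pX_p\|_V\le C$ for every $p$, and $\beta_0$ is interior to $\mathcal B$. The function $r$ is positive and three times continuously differentiable on a fixed compact interval containing all possible $\beta^\T X_p(u)$ with $\beta\in\mathcal B$.
\item (First exposures) With probability tending to one, $\sum_pY_p^*(u)\ge cm$ for all $u\in(0,1]$, and
\[
\int\min_{\mu\in\mathbb{R}}\sum_pY_p^*(u)\Big(\ln\frac{r_p(\beta,u)}{r_p(\beta_0,u)}-\mu\Big)^2\dif\Lambda_0(u)\ge cm|\beta-\beta_0|^2\quad\text{for all }\beta\in\mathcal B .
\]
\item (Stability) There is a sequence $\rho=\rho_m\to0$, with $\rho\ge m^{-1/2}$, such that $\E|\Qh F-QF|\le\rho$ for every nonrandom measurable $F$ with $|F|\le1$.
\end{enumerate}

For $r=\exp$, the second part of C says that the first-exposure information matrix is positive definite, uniformly in $m$. Since $\E M(F)^2\le C$ when $|F|\le1$, Condition D also holds for $\Qt$ with $C\rho$ in place of $\rho$.

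We use two standard facts about martingales that start at zero and have jumps bounded by $a$. First,
\begin{equation}\label{eq:freedman}
\Pr\big(|M_\infty|\ge x,\ \langle M\rangle_\infty\le v\big)\le2\exp\{-x^2/(2v+2ax)\}
\end{equation}
\citep[Lemma 2.1]{vdG}. Second, if $a\to0$ and $\langle M\rangle_\infty$ converges in probability to a constant $v$, then $M_\infty$ converges in distribution to $N(0,v)$ \citep[Theorem II.5.1]{ABGK}.

A random quantity is \emph{moderate} if it is $O_P(K^C)$ for some $C$. It is \emph{negligible} if it is $O_P(K^C\rho^c)$ for some $C$ and $c>0$. Negligible quantities are $o_P(1)$ by the assumption on $K$, and they remain negligible after multiplication by moderate ones. A random function $f$ of age is \emph{small} if $\|f\|_V$ is moderate and $\|f\|_1$ is negligible.

All bounds below that involve a component $W_l$ are either bounds on expectations or pathwise bounds with a common $O_P(1)$ factor. They can therefore be summed over the $b+K$ components.

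\subsection{Risk-set averages}

Since $\Lambda_0$ is continuous, $(0,1]$ can be divided into any number $J$ of intervals of equal $\Lambda_0$-measure. We call these \emph{$J$-cells}. Define the signed measure $G(I)=M(\chi\one_I(\tau))$.

\begin{lemma}\label{lem:G}
Under Conditions A and B, $\sup_I|G(I)|/\{\Lambda_0(I)+1/m\}^{1/3}=O_P(1)$, where $I$ ranges over intervals. Simultaneously for all functions $f$ and all integers $1\le J\le m$,
\begin{equation}\label{eq:bv}
\Big|\int f\dif G\Big|\le O_P(1)\big(J\|f\|_1+J^{-1/3}\|f\|_V\big).
\end{equation}
In particular, $\int f\dif G=O_P(1)\|f\|_V$. If $f$ is small, then $\int f\dif G$ and $\Qh(\chi|f(\tau)|)$ are negligible.
\end{lemma}

\begin{proof}
Let $L\ge1$. On the event $n_m\le Lm$, the predictable variation of $G(I)$ is $\int_IS_\chi\dif\Lambda_0\le CL\Lambda_0(I)$. The jumps are at most $m^{-1/2}$. Take nested $2^k$-cells for $2^k\le m$. For each such cell, \eqref{eq:freedman} gives
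\begin{equation}\label{eq:dyadic}
\Pr\big(|G(I)|>L2^{-k/3},\ n_m\le Lm\big)\le2\exp(-cL2^{k/6}).
\end{equation}
The sum of these bounds over all cells tends to zero as $L\to\infty$, uniformly in $m$, and $\Pr(n_m>Lm)\le C/L$.

Outside these exceptional events, a subinterval $I'$ of a finest cell $I$ satisfies
\[
|G(I')|\le|G(I)|+2\sqrt m\int_IS_\chi\dif\Lambda_0\le CLm^{-1/3}.
\]
Any interval is a disjoint union of at most two cells from each level and at most two such subintervals. Summing the geometric series proves the first claim.

On each $J$-cell $I$, subtract from $f$ its $\Lambda_0$-average $f_I$. Since $\sum_I|f_I|\le CJ\|f\|_1$, the averages contribute the first term in \eqref{eq:bv}. By the Jordan decomposition, $|\int_I(f-f_I)\dif G|$ is at most a constant times the variation of $f$ on $I$ times $\sup_{I'\subset I}|G(I')|$. These contribute the second term.

If $f$ is small, take $J$ of order $\rho^{-c}$ with $c$ sufficiently small. The last claim follows from $\Qh(\chi|f|)=\int|f|S_\chi\dif\Lambda_0+m^{-1/2}\int|f|\dif G$.
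\end{proof}

\begin{lemma}\label{lem:S}
Assume Conditions A, B and D. Let $F$ be nonrandom with $|F|\le K^C$, and suppose that each summand in $mS_F$ has $V$-norm at most $K^C$. Then $\|s_F\|_V\le CK^C$ and $S_F-s_F$ is small.
\end{lemma}

\begin{proof}
We have $\|S_F\|_V\le K^Cn_m/m$, which gives the bounds on variation. By \eqref{eq:change} and Condition D, $\E|\int_I(S_F-s_F)\dif\Lambda_0|\le CK^C\rho$ for each interval $I$. For any $f$,
\[
\|f\|_1\le\sum_{J\text{-cells }I}\Big|\int_If\dif\Lambda_0\Big|+\frac{\Lambda_0(1)}J\|f\|_V .
\]
Thus $\E\|S_F-s_F\|_1\le CK^C(J\rho+1/J)$. Take $J=\lceil\rho^{-1/2}\rceil$.
\end{proof}

\subsection{Asymptotic properties of the pilot}

Condition C implies $s_\chi\ge c$ for large $m$. Put $e=s_{\chi Z}/s_\chi$ and $\Sigma=Q[\chi\{Z-e(\tau)\}^{\otimes2}]$. Let $\phi_\psi$ be \eqref{eq:phi} with $s_\chi,Z,e,\Sigma,\Lambda_0$ in place of their estimates. The functions $s_\chi$, $1/s_\chi$ and $e$ have bounded $V$-norm.

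\begin{lemma}\label{lem:pilot}
Under Conditions A--C, $\bar\beta-\beta_0=O_P(m^{-1/2})$, and $\int f\dif(\bar\Lambda-\Lambda_0)=O_P(m^{-1/2})\|f\|_V$ simultaneously for all $f$.

If D also holds, the eigenvalues of $\Sigma$ are bounded away from zero. Let $\psi$ be nonrandom with $|\psi_1|+\|\psi_2\|_V\le K^C$. Suppose that $\bar\psi_1-\psi_1$ is negligible and $\bar\psi_2-\psi_2$ is small. Then
\[
\sqrt m(\bar\theta-\theta_0)(\bar\psi)-M(\phi_\psi)\qquad\text{and}\qquad\Qh|\bar\phi_{\bar\psi}-\phi_\psi|
\]
are negligible, and $\sup|\bar\phi_{\bar\psi}|$ is moderate. These bounds are uniform over $\bar\psi=\psi=\psi^u$, $u\in[0,1]$.
\end{lemma}

\begin{proof}
Work on the event in Condition C. The function $\ln S_\chi(\beta,\cdot)$ and its first two derivatives in $\beta$ have $V$-norm $O_P(1)$, uniformly in $\beta$. Replacing $\Qh$ by $\Qt$ in $pl$ or its first two derivatives at a fixed $\beta$ therefore causes an error $O_P(m^{-1/2})$. For the terms involving $\ln r_p$ this is the martingale variance bound, and for those involving $\ln S_\chi$ it is Lemma~\ref{lem:G}. Both versions of $pl$ are Lipschitz in $\beta$ with constant $O_P(1)$, so their difference is $o_P(1)$ uniformly on $\mathcal B$.

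Let $z_p=r_p(\beta)S_\chi(\beta_0)/\{r_p(\beta_0)S_\chi(\beta)\}$, so that $\sum_pY_p^*r_p(\beta_0)(z_p-1)=0$ at every age. The compensated version of $pl(\beta)-pl(\beta_0)$ is
\[
-\int\frac1m\sum_pY_p^*r_p(\beta_0)(z_p-1-\ln z_p)\dif\Lambda_0 .
\]
The $z_p$ lie in a fixed compact subset of $(0,\infty)$, so $z_p-1-\ln z_p\ge c(\ln z_p)^2$. By Condition C, the display is at most $-c|\beta-\beta_0|^2$. Hence $\bar\beta$ is consistent.

With $E=S_{\chi Z}/S_\chi$, the compensator of the score vanishes, and
\begin{align*}
\sqrt m\,pl'(\beta_0)&=M(\chi Z)-\int E\dif G=O_P(1),\\
-pl''(\beta_0)&=\int\big(S_{\chi ZZ^\T}-S_\chi E^{\otimes2}\big)\dif\Lambda_0+O_P(m^{-1/2}).
\end{align*}
Letting $\beta\to\beta_0$ in Condition C shows that the last integral has eigenvalues at least $c$. The third derivatives of $pl$ are $O_P(1)$ uniformly in $\beta$, so Taylor expansion of $pl'(\bar\beta)=0$ gives $\bar\beta-\beta_0=O_P(m^{-1/2})$.

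Next, $\dif\bar\Lambda=(m^{-1/2}\dif G+S_\chi\dif\Lambda_0)/\bar S_\chi$. Expanding $S_\chi/\bar S_\chi$ gives
\begin{equation}\label{eq:breslow}
\sqrt m\int f\dif(\bar\Lambda-\Lambda_0)=\int\frac f{\bar S_\chi}\dif G-\sqrt m(\bar\beta-\beta_0)^\T\!\int fE\dif\Lambda_0+O_P(m^{-1/2})\sup|f| .
\end{equation}
With Lemma~\ref{lem:G}, this proves the first assertion.

Now assume D. By Lemma~\ref{lem:S} and the rate for $\bar\beta$, the functions $E-e$, $\bar E-e$ and $1/\bar S_\chi-1/s_\chi$ are small, and $-pl''(\beta_0)-\Sigma$ is negligible. Thus $\Sigma$ is bounded below. By Lemma~\ref{lem:G}, the difference
\[
\sqrt m(\bar\beta-\beta_0)-\Sigma^{-1}M\big(\chi\{Z-e(\tau)\}\big)
\]
is negligible. Take $f=\bar\psi_2$ in \eqref{eq:breslow}. Since $\bar\psi_2/\bar S_\chi-\psi_2/s_\chi$ and $\bar\psi_2E-\psi_2e$ are small, we obtain the expansion of $\bar\theta$.

Lemma~\ref{lem:G} and Condition D show that $\bar\Sigma-\Sigma$ is negligible. By the first assertion, so is $\int\bar E\bar\psi_2\dif\bar\Lambda-\int e\psi_2\dif\Lambda_0$. Comparing the terms of \eqref{eq:phi} and applying the last claim of Lemma~\ref{lem:G} gives the bounds on $\bar\phi_{\bar\psi}$. When $\bar\psi=\psi=\psi^u$, every bound depends on $u$ only through $\|\psi_2\|_V\le2$.
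\end{proof}

\subsection{Asymptotic properties of the corrected estimator}

By Jensen's inequality and \eqref{eq:change},
\[
\|\A(\gamma,g)\|^2\le Q\sum_pw_p\{\gamma^\T Z_p+g(\tau_p)\}^2\le C\|(\gamma,g)\|^2 .
\]
In the other direction,
\[
\|\A(\gamma,g)\|^2\ge\|\chi\A(\gamma,g)\|^2=\gamma^\T\Sigma\gamma+\int(g+\gamma^\T e)^2s_\chi\dif\Lambda_0\ge c\|(\gamma,g)\|^2 .
\]
Thus $c\le\I\le C$. Equation \eqref{eq:change} also gives $\A^*F=(\int s_{ZF}\dif\Lambda_0,\,s_F)$.

The formula for $\phi_\psi$ makes sense for all $\psi\in H$, and $\|\phi_\psi\|\le C\|\psi\|$. Writing $\chi\A(\gamma,g)=\chi\{\gamma^\T(Z-e)+(g+\gamma^\T e)\}$ shows that $Q(\phi_\psi\A v)=\langle\psi,v\rangle$. Consequently,
\begin{equation}\label{eq:Gamma}
\A^*\phi_\psi=\psi,\qquad\text{and}\qquad\Gamma F:=F-\phi_{\A^*F}\quad\text{satisfies}\quad\A^*\Gamma=0,\quad\|\Gamma\|\le C .
\end{equation}

Let $\lambda_K=K\Lambda_0(B_k)+1/K$ on $B_k$. Define $W$ in the same way as $\bar W$, but using $(\beta_0,\lambda_K)$, and let $U=\Gamma W$ componentwise. These are nonrandom functions of the profile.

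\begin{lemma}\label{lem:R}
The quantities $\sqrt mR-M(U)$ and $\Qh|\bar U-U|$ are negligible. Also, $\sup|U|\le CK^C$ and $\sup|\bar U|$ is moderate.
\end{lemma}

\begin{proof}
Fix $p$. The ages at which $Y_p=1$ and $d\le K$ form an interval, on which at most $K$ pairs contribute to $W$. On this interval, each $W_l$ is a ratio whose numerator and denominator have $V$-norm at most $CK^C$, and the denominator is at least $c/K$. Lemma~\ref{lem:S} therefore applies to $W_l$ and $ZW_l$, which gives the bound on $U$. The same argument shows that $\bar S_{\bar W_l}$ and $\bar S_{\bar Z\bar W_l}$ have moderate $V$-norm.

Regard $W$ as a function of $\vartheta$, the vector consisting of $\beta$ and the $K$ heights of the working hazard. On the convex set where $\beta\in\mathcal B$ and all heights are at least $1/K$, its first two derivatives are bounded by $CK^C$. By Lemma~\ref{lem:pilot}, $\bar\vartheta-\vartheta=O_P(K^Cm^{-1/2})$. Hence
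\[
\bar W_l-W_l=(\bar\vartheta-\vartheta)^\T\dot W_l+O_P(K^C/m)
\]
uniformly over profiles. The derivative $\dot W_l$ is nonrandom, so $M(\dot W_l)$ is moderate. It follows that $M(\bar W_l)-M(W_l)$ is negligible, where $M(\bar W_l)$ is defined pathwise. It also follows that $\bar\psi^{(l)}$ and $\A^*W_l$ satisfy the hypotheses on $\bar\psi$ and $\psi$ in Lemma~\ref{lem:pilot}. That lemma gives the claims about $\bar U$.

By \eqref{eq:change}, $\Qt\bar W_l=\int S_{\bar W_l}(\beta_0,u)\dif\Lambda_0(u)$. Expanding $r_p$ in $\beta$ with $\bar W_l$ held fixed, and using the first assertion of Lemma~\ref{lem:pilot}, we get
\[
\int\bar S_{\bar W_l}\dif\bar\Lambda-\Qt\bar W_l=(\bar\theta-\theta_0)(\bar\psi^{(l)})+O_P(K^C/m).
\]
By Lemma~\ref{lem:pilot}, $\sqrt mR_l$ equals $M(W_l)-M(\phi_{\A^*W_l})=M(U_l)$ up to a negligible term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Put $\kappa=K^{-2}Q1$, and note that $c\le Q1\le C$. Let
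\[
\Omega=Q(UU^\T)+\kappa\,\mathrm{Id},\qquad\alpha_\psi=\Omega^{-1}Q(U\phi_\psi),\qquad\eta_\psi=\phi_\psi-\alpha_\psi^\T U .
\]
By Lemmas~\ref{lem:pilot} and~\ref{lem:R} and Condition D, the coefficients of the normal equations for $\bar\alpha_\psi$ differ negligibly from those for $\alpha_\psi$. Since $\|\Omega^{-1}\|\le CK^2$, the difference $\bar\alpha_\psi-\alpha_\psi$ is negligible. The same lemmas then show that
\begin{equation}\label{eq:exp}
\sqrt m(\hat\theta-\theta_0)(\psi)-M(\eta_\psi)\quad\text{and}\quad\hat V(\psi)-\|\eta_\psi\|^2\quad\text{are negligible.}
\end{equation}

The vector $\alpha_\psi$ minimizes $\|\phi_\psi-\alpha^\T U\|^2+\kappa|\alpha|^2$, so $\|\eta_\psi\|\le\|\phi_\psi\|\le C\|\psi\|$. By \eqref{eq:Gamma}, $\A^*\eta_\psi=\psi$, so $\|\eta_\psi\|\ge c\|\psi\|$. The martingale defining $M(\eta_\psi)$ has jumps at most $CK^Cm^{-1/2}\to0$. Its predictable variation differs negligibly from $\|\eta_\psi\|^2$. The martingale central limit theorem, applied after division by $\|\eta_\psi\|$, proves (i).
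\end{proof}

\subsection{Efficiency}

For $v=(\gamma,g)$ with $g$ continuous on $[0,1]$, let $a_K(v)=(\gamma^\T,g(1/K),\dots,g(K/K))^\T$. Such $v$ are dense in $H$.

\begin{lemma}\label{lem:approx}
For each such $v$, $\|a_K(v)^\T W-\A v\|\to0$ as $K\to\infty$, uniformly in $m$. Every subsequence of $m$ contains a convergent subsequence, and along it $\I^{-1}\psi\to\I_\infty^{-1}\psi$ for all $\psi\in H$.
\end{lemma}

\begin{proof}
A group has at most one case, and fewer than $n_m/K$ groups ever have $d>K$. Hence $Q(d>K)\le C/K$. Let $w_p^K$ be the infector probabilities calculated with $(\beta_0,\lambda_K)$. Comparing normalized vectors gives
\[
h_a\sum_p|w_p^K-w_p|\le2\sum_pY_pr_p|\lambda_K-\lambda_0|(\tau_p).
\]
Therefore $Q\sum_p|w_p^K-w_p|\le C\int|\lambda_K-\lambda_0|\dif u$. This tends to zero because histogram averages of an integrable function converge in $L^1$. Since $Z_p$ is bounded and $g$ is bounded and uniformly continuous, the first claim follows.

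For fixed $K$, the first component of $\A^*(a_K(v)^\T W)$ is bounded uniformly in $m$, and so is the $V$-norm of the second. By Helly's selection theorem, these elements form a relatively compact subset of $H$. They approximate $\I v$ uniformly in $m$ as $K\to\infty$, so the sequence $\I v$ is also relatively compact. A diagonal argument over a countable dense set, together with $\|\I\|\le C$, gives a convergent subsequence. Finally, $c\le\I_\infty\le C$ and $\I^{-1}-\I_\infty^{-1}=\I^{-1}(\I_\infty-\I)\I_\infty^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
It is enough to work along a convergent subsequence. Let $\eta^*=\A\I^{-1}\psi$, so that $\A^*\eta^*=\psi$ and $\|\eta^*\|^2=V(\psi)$. For every $\alpha$,
\[
\phi_\psi-\alpha^\T U=\eta^*-\Gamma(\eta^*+\alpha^\T W).
\]
The two terms on the right are orthogonal by \eqref{eq:Gamma}. Thus $\alpha_\psi$ minimizes $\|\Gamma(\eta^*+\alpha^\T W)\|^2+\kappa|\alpha|^2$, and the minimum is at least $\|\eta_\psi-\eta^*\|^2$.

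Choose $v$ with continuous $g$ and $\|v-\I_\infty^{-1}\psi\|\le\epsilon$, and try $\alpha=-a_K(v)$. The penalty is $O(1/K)$, so Lemma~\ref{lem:approx} gives $\limsup\|\eta_\psi-\eta^*\|\le C\epsilon$. Hence $\|\eta_\psi-\eta^*\|\to0$. With \eqref{eq:exp}, this proves both expansions. Linearity in $\psi$ and part (i) give convergence of the finite-dimensional distributions.

For weak convergence, we first show that the expansion of $\hat\theta$ in \eqref{eq:exp} is uniform over $\psi^u$. Lemma~\ref{lem:pilot} is already uniform, so it remains to bound $\sup_u|(\Qh-Q)(U\phi_{\psi^u})|$. If $u$ and $u'$ lie in the closure of a $J$-cell $I$, then
\[
|\phi_{\psi^u}-\phi_{\psi^{u'}}|\le C\chi\{\one_I(\tau)+1/J\}\qquad Q\text{-almost everywhere},
\]
and the right side has $Q$-integral $O(1/J)$. Applying Condition D at the cell endpoints and to these envelopes bounds the supremum by $K^CO_P(J\rho+1/J)$. This is negligible for $J=\lceil\rho^{-1/2}\rceil$.

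We now bound the increments of $M(\eta_{\psi^u})$. Write $\phi_I$ and $\alpha_I$ for the quantities corresponding to $\psi=(0,\one_I)$. By Lemma~\ref{lem:G} and the bound on $\|1/s_\chi\|_V$,
\[
|M(\phi_I)|\le O_P(1)\{\Lambda_0(I)+1/m\}^{1/3}
\]
uniformly in $I$. Next, $\alpha_I^\T\Omega\alpha_I\le\|\phi_I\|^2\le C\Lambda_0(I)$, so $|\alpha_I|\le CK\Lambda_0(I)^{1/2}$. Since $\Qt(UU^\T)-Q(UU^\T)$ is negligible, $\Qt(UU^\T)\le\Omega$ with probability tending to one. On that event, $M(\alpha_I^\T U)$ has predictable variation at most $C\Lambda_0(I)$. For large $m$, its jumps are at most $\Lambda_0(I)^{1/2}$.

Thus the bound in \eqref{eq:dyadic} holds for $M(\alpha_I^\T U)$, on that event, at every level $k$. Because $\alpha_{(0,u]}$ is continuous in $u$, summing over levels gives $|M(\alpha_I^\T U)|\le O_P(1)\Lambda_0(I)^{1/3}$ uniformly in $I$. The process is therefore asymptotically equicontinuous, which proves weak convergence \citep[Theorems 1.5.4 and 1.5.7]{VW}.
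\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Under the local alternative $v$, the intensity is $h_a(1+D_v)$, where $D_v=m^{-1/2}\A v+O(1/m)$ is a nonrandom function of the profile and the remainder is uniform. The log likelihood ratio is
\[
m\big\{\Qh\ln(1+D_v)-\Qt D_v\big\}=M(\A v)-\tfrac12\langle v,\I_\infty v\rangle+o_P(1).
\]
By Condition D and the martingale central limit theorem, $M(\A v)$ and $M(\eta_\psi)$ are asymptotically jointly normal. The limiting variance of the first is $\langle v,\I_\infty v\rangle$, and their covariance is $\langle\psi,v\rangle$. This is also $\sqrt m$ times the change in $\theta(\psi)$, so Le Cam's third lemma shows that $\hat\theta(\psi)$ is regular.

The convolution theorem \citep[Theorem 3.11.2]{VW} states that, in a locally asymptotically normal model with a linear space of directions, the limit distribution of a regular estimator is a convolution with $N(0,\nu)$. Here $\nu$ is the squared norm of the derivative of the target with respect to the information inner product. Our inner product is $\langle v,\I_\infty v'\rangle$, our derivative is $v\mapsto\langle\psi,v\rangle$, and the bounded directions are dense in $H$. Hence $\nu=\langle\psi,\I_\infty^{-1}\psi\rangle$.
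\end{proof}

\section{Variance of the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
\emph{The inequality in (i).} Block inversion of $\I$ gives
\begin{equation}\label{eq:schur}
\gamma^\T V_\beta^{-1}\gamma=\min_g\|\A(\gamma,g)\|^2\le\|\A(\gamma,-\gamma^\T e_1)\|^2=\gamma^\T\mathcal L\gamma .
\end{equation}

\emph{Part (ii).} Without covariates, the complete-data information operator $\I_c$ is multiplication by $s_1$. The missing information $\mathcal N=\I_c-\I$ is self-adjoint and satisfies $\langle f,\mathcal Nf\rangle=\delta$. We have
\[
\sigma^2(u)=\langle f,(\I+2\mathcal N)f\rangle,\qquad\one_{(0,u]}=\I_cf=(\I+\mathcal N)f .
\]
Expanding $V(\psi^u)=\langle(\I+\mathcal N)f,\I^{-1}(\I+\mathcal N)f\rangle$ gives
\[
V(\psi^u)-\sigma^2(u)=\langle\mathcal Nf,\I^{-1}\mathcal Nf\rangle\ge\frac{\langle f,\mathcal Nf\rangle^2}{\langle f,\I f\rangle}
\]
by the Cauchy--Schwarz inequality.

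\emph{Part (iii).} Let $r=\exp$ and let all infectious periods equal $1$. Consider independent households with one susceptible and two infections imported at time $0$. One imported infection has latent period $0$ and covariate $0$. The other has latent period $1/2$ and covariate $1$. For $u\in(0,1/2]$, the hazards in the susceptible at times $u$, $u+1/2$ and $u+1$ are
\[
\lambda(u),\qquad\lambda(u+\tfrac12)+e^\beta\lambda(u),\qquad e^\beta\lambda(u+\tfrac12).
\]
For any $\beta_0\ne0$, the parameters $(\beta_0,\lambda\equiv1)$ and $(0,\ \one_{(0,1/2]}+e^{\beta_0}\one_{(1/2,1]})$ give the same hazards. They therefore give the same distribution of the data.

The households are identically distributed, the covariates are bounded, and each susceptible has at most two infectors. At every age, each covariate value is at risk with probability bounded away from zero. Thus the risk-set averages converge uniformly, their limits are nondegenerate, and the conditions of \citet[Appendix A]{K12} hold.

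\emph{Unboundedness in (i).} Take $\beta_0=0$ and $\lambda_0\equiv1$. Let a fraction $1-\epsilon$ of the $m$ households be as above, where $0<\epsilon\le1/2$. Let the others have one susceptible and one imported infection, whose covariate is $0$ or $1$ equally often. These households ensure Condition C, and independence gives Condition D.

Take $\gamma=1$ and $g=-\one_{(1/2,1]}$. In a household of the first kind, $\A(1,g)$ equals $0$, $\tfrac12(-1+1)$ and $1-1$ in the three successive time periods. It is thus identically zero there. In the other households, $|\A(1,g)|\le1$. By \eqref{eq:schur}, $V_\beta\ge1/\epsilon+o(1)$.

For $u\le1/2$, we have $s_1(u)\le2$ and $s_Z(u)\ge(1-\epsilon)e^{-3/2}$ in the limit, so $e_1(u)\ge e^{-3/2}/4$. Cases occurring before time $1/2$ in households of the first kind have $Z=0$ and limiting $Q$-mass at least $(1-e^{-1/2})/2$. Hence $\mathcal L$ is bounded away from zero uniformly in $\epsilon$. Let $\epsilon\to0$.
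\end{proof}

\section{Regularity conditions in households and networks}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
Conditions A and B are immediate, since $n_m$ is at most $\Delta$ times the number infected.

To construct the epidemic, give each directed edge an independent standard exponential threshold. Contact occurs when the hazard accumulated on that edge after time $0$ reaches its threshold. Let $r_{\max}$ bound the relative risks. The total hazard on any edge is at most $H_0=r_{\max}\Lambda_0(\iota_{\max})$.

On an edge from a person not yet infected, the contact interval is at least the age $\tau'$ at which $r_{\max}\Lambda_0$ reaches the threshold, with $\tau'=\infty$ if this never happens. The $\tau'$ are independent, identically distributed and positive. For any $q>0$, there is therefore an $\omega$ with $\E e^{-\omega\tau'}\le q$, and then
\begin{equation}\label{eq:path}
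\Pr(\tau_1'+\dots+\tau_k'\le t)\le e^{\omega t}q^k .
\end{equation}
We take $q=\Delta^{-21}$ and begin with design (ii).

\emph{Concentration.} For $j\notin\mathcal S$, let $F_j$ be a function of the histories of $j$ and its neighbors up to $T_m$ and of the variables on edges into $j$. Suppose that $|F_j|\le C$ and that $F_j=0$ unless a neighbor of $j$ is infected by $T_m$. Let $\ell=\lfloor\ln m/(10\ln\Delta)\rfloor$. Let $F_j'$ be the same function evaluated for the epidemic restricted to the ball of radius $\ell+1$ about $j$.

Infection times are minima of passage times along paths from $\mathcal S$, so restriction can only delay them. It does not delay the infection of $j$ or a neighbor whose chain of transmission has at most $\ell$ edges. Thus $F_j\ne F_j'$ only if one of these people is infected by $T_m$ through a longer chain. Apply \eqref{eq:path} to all but the first edge of each chain. The expected number of people infected by $T_m$ through such chains is at most
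\[
|\mathcal S|\sum_{k\ge\ell}\Delta^{k+1}e^{\omega T_m}q^k\le Cm\cdot m^{o(1)}\cdot m^{-2}=o(1).
\]
Hence $\E\sum_j|F_j-F_j'|=o(1)$.

The variables $F_j'$ and $F_k'$ are independent when $j$ and $k$ are more than $2\ell+2$ apart. At most $\Delta^{2\ell+3}\le Cm^{1/5}$ people are within that distance of $j$, and $\sum_j\E F_j'^2\le Cm$. Therefore $\operatorname{Var}\sum_jF_j'\le Cm^{6/5}$, and
\begin{equation}\label{eq:conc}
\E\Big|\sum_j(F_j-\E F_j)\Big|\le Cm^{3/5}.
\end{equation}
Taking $F_j$ to be the contribution of $j$ to $m\Qh F$ proves Condition D with $\rho=O(m^{-2/5})$.

\emph{Growth.} Choose $\varepsilon_0$ with $\Pr(\varepsilon_i\le\varepsilon_0)>0$, and put $T'=\varepsilon_0+1$. Let $\nu(t)$ be the expected number infected by time $t$. Anyone infected in $(t,t+T']$ ends a chain that begins with a person infected by $t$ and continues through people not infected by $t$. The thresholds after the first edge are independent of the history at $t$. By \eqref{eq:path},
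\[
\nu(t+T')\le\nu(t)\Big(1+\sum_{k\ge0}\Delta^{k+1}e^{\omega T'}q^k\Big)\le C\nu(t).
\]
Since $\nu(0)=o(m)$, it follows that $T_m>T'$ for large $m$ and that $\nu(T_m-T')\ge cm$.

For $j$ at distance at least $2$ from $\mathcal S$, let $\sigma_j$ be the first time at which a neighbor of $j$ is infected. This precedes the infection of $j$. Only $o(m)$ people are within distance $1$ of $\mathcal S$, so the expected number of such $j$ with $\sigma_j\le T_m-T'$ is at least $cm$.

\emph{First exposures.} Call $p$ \emph{good} if $Y_p^*=1$ on all of $(0,1]$. Condition on the history up to $\sigma_j\le T_m-T'$, and let $i$ be the almost surely unique neighbor infected at that time. None of $\varepsilon_i$, $\iota_i$ and $X_{ij}$ has yet affected the epidemic, so they retain their original distribution.

There are at most $\Delta^2$ edges into $j$ and its other neighbors, all of whom are still susceptible. By lack of memory, the remaining thresholds on these edges are independent standard exponentials. Consider the event that they all exceed $H_0$, that $\varepsilon_i\le\varepsilon_0$, and that $\iota_i\ge1$. It is conditionally independent of $X_{ij}$ and has probability at least
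\[
e^{-\Delta^2H_0}\Pr(\varepsilon_i\le\varepsilon_0)\Pr(\iota_i\ge1)>0 .
\]
On this event, neither $j$ nor its other neighbors are ever infected, so $ij$ is good. Since $X_{ij}$ has nonsingular covariance, the matrix
\[
\sum_{p\text{ good}}\binom{1}{X_p}^{\otimes2}
\]
has expectation at least $cm\,\mathrm{Id}$. Applying \eqref{eq:conc} to its entries shows that the matrix itself is at least $(cm/2)\,\mathrm{Id}$ with probability tending to one. For $r=\exp$, this implies both parts of Condition C.

In design (i), independence of the households gives \eqref{eq:conc} with $m^{1/2}$ in place of $m^{3/5}$. The first-exposure argument applies in each household with $i$ the imported infection and $\sigma_j=0$.
\end{proof}

\end{document}
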